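\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sq}{\subseteq}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\DeclareMathOperator{\BSR}{BSR}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Spec}{Spec}
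\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title{Negativity and strength of Bernstein--Sato roots modulo $p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial in $n$ variables with integer coefficients. We show that, for all but finitely many primes $p$, the Bernstein--Sato roots of $f$ modulo every power of $p$ are negative, and so agree with the roots modulo $p$. We also prove the converse to the strength criterion of Bitoun and Quinlan-Gallego: such a root has maximal strength if it is a root of the Bernstein--Sato polynomial of $f$, and has strength at most $n$ otherwise. For an arbitrary prime, and on an arbitrary smooth $\Z/p^{m+1}$-algebra, we show that the roots form a finite set of rational numbers in $[-1,m)$, and that this interval is optimal.
\end{abstract}

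\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\in\C[x_1,\dots,x_n]$ be nonconstant. The polynomials $b(s)$ for which $b(s)f^s=P(s)f^{s+1}$ holds for some differential operator $P(s)$, depending polynomially on $s$, form a nonzero ideal of $\C[s]$. Its monic generator is the Bernstein--Sato polynomial $b_f(s)$. Kashiwara proved that all roots of $b_f(s)$ are negative rational numbers \cite{Kas76}.

In positive characteristic, work of \Mustata\ \cite{Mus09} and Bitoun \cite{Bit18} replaces the roots of $b_f(s)$ by a set $\BSR(f)$ of $p$-adic integers, the Bernstein--Sato roots. They are described by the following result, which Takeuchi has recently extended to unit $F$-modules \cite{Tak26}.

\begin{theorem}[{\cite[Theorem~2.4.1]{Bit18}}]\label{thm-bitoun}
Let $f$ be a nonzerodivisor in a smooth algebra over a perfect field of characteristic $p$. Then $\alpha\in\BSR(f)$ if and only if $\alpha\in\Z_{(p)}\cap[-1,0)$ and $-\alpha$ is an $F$-jumping number of $f$.
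\end{theorem}

Bitoun and Quinlan-Gallego \cite{BQG} carried the theory over to the base $\Z/p^{m+1}$. For a nonzerodivisor $f$ in a polynomial ring, with mod-$p$ reduction $f_0$, they prove that $\BSR(f)$ is a finite set of rational numbers, that its negative part is $\BSR(f_0)$, and that it is contained in $\BSR(f_0)+\Z$. They also discover that Kashiwara's negativity fails: for odd $p$, the number $1/2$ is a root of $x^2+py$ modulo $p^2$. Finally, they attach to each root $\alpha$ a strength $\str(\alpha,f)\in\{1,\dots,m+1\}$. When $f$ has integer coefficients, $f_m$ is its reduction modulo $p^{m+1}$, and $p$ is large, they show that
\begin{equation}\label{eqn-BQG}
\big(\str(\alpha,f_m)\big)_{m\geq0}\text{ is unbounded}\quad\Longrightarrow\quad b_f(\alpha)=0.
\end{equation}

These results suggest three questions. How large can a root be? Can a fixed polynomial over $\Z$ have positive roots for infinitely many primes? Can the implication \eqref{eqn-BQG} be reversed? In this paper we answer all three.

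Our answer to the first holds on every smooth algebra. In particular it gives finiteness and rationality in this generality, as anticipated in \cite[Section~4.1]{BQG}.

\begin{theorem}[\textit{cf.} Theorem~\ref{thm-smooth} and Example~\ref{ex-sharp}]\label{thm-A}
Let $f$ be a nonzerodivisor in a smooth $\Z/p^{m+1}$-algebra. Then
\[
\BSR(f_0)\sq\BSR(f)\sq\BSR(f_0)+\{0,1,\dots,m\},
\]
and $\str(\alpha+k,f)\leq m+1-k$ for $\alpha\in\BSR(f_0)$ and $0\leq k\leq m$. For every $p$, $m$, and $k$, equality holds for some $f$ and $\alpha$.
\end{theorem}

Our main result is that positive roots are confined to finitely many primes. The set of excluded primes does not depend on $m$.

\begin{theorem}[\textit{cf.} Theorem~\ref{thm-neg}]\label{thm-B}
Let $f\in\Z[x_1,\dots,x_n]$ be nonconstant. For all but finitely many primes $p$, we have
\[
\BSR(f_m)=\BSR(f_0)\sq[-1,0)\qquad\text{for every } m\geq0.
\]
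\end{theorem}

For these primes, the only information gained by passing to higher powers of $p$ is in the strengths. Now $\BSR(f_0)$ can contain numbers that are not roots of $b_f(s)$, and this can happen for infinitely many $p$ (see Example~\ref{ex-MTW}). We show that strength separates the two kinds of roots exactly.

\begin{theorem}[\textit{cf.} Theorem~\ref{thm-strength}]\label{thm-C}
Let $f\in\Z[x_1,\dots,x_n]$ be nonconstant, and let $\mu\leq n$ be the largest multiplicity of a root of $b_f(s)$. For all but finitely many primes $p$, the following hold for every $\alpha\in\BSR(f_0)$.
\begin{enumerate}
\item If $b_f(\alpha)=0$, then $\str(\alpha,f_m)=m+1$ for every $m\geq0$.
\item If $b_f(\alpha)\neq0$, then there is an integer $1\leq t\leq\mu$ such that $\str(\alpha,f_m)=\min\{t,m+1\}$ for every $m\geq 0$.
\end{enumerate}
In particular, $b_f(\alpha)=0$ if and only if $\str(\alpha,f_n)=n+1$.
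\end{theorem}

The bound $t\leq\mu$ is attained for every value of $\mu$ (Example~\ref{ex-MTW}), and neither Theorem~\ref{thm-B} nor Theorem~\ref{thm-C} holds for all primes (Example~\ref{ex-bad}). We prove both for functions on arbitrary smooth affine varieties. We do not determine which roots of $b_f(s)$ lie in $\BSR(f_0)$ for a given $p$. That is a problem about $F$-jumping numbers, related to the conjecture of \Mustata\ and Srinivas \cite{MS11}.

Let us comment on the proofs and their sources. Theorem~\ref{thm-A} uses a Frobenius structure on the modules $R[f^{-1}]\bs{f^\alpha}$, which in characteristic $p$ appears in work of Blickle, \Mustata, and Smith \cite{BMS09}. Theorem~\ref{thm-B} rests on a functional equation of the form
\[
P\cdot f^{ps}=F(f)^s,
\]
where $F$ is a lift of Frobenius (Proposition~\ref{prop-key}). We obtain it by applying the divided Frobenius of a log resolution to the Cauchy kernel and taking a residue. The divided Frobenius goes back to Mazur \cite{Maz73} and Fontaine--Messing \cite{FM87}, and we construct what we need of it by a \v Cech calculation in the manner of Deligne--Illusie \cite{DI87}. Modulo $p$, the logarithmic de Rham complex of a resolution was used for a similar purpose by Hara \cite{Har98} and Mehta--Srinivas \cite{MeS97}; see also Dodd's version of Mazur's theorem for $\cD$-modules \cite{Dod22}. For Theorem~\ref{thm-C} we combine the comparison theorem of Hara and Yoshida \cite{HY03} with Katz's idea of testing de Rham classes on their expansion coefficients \cite{Kat85}.

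\section{Preliminaries and notation}

Until the end of Section~\ref{scn-smooth} we work over the base rings of \cite[Setup~2.1]{BQG}.

\begin{setup}\label{setup-V}
Let $(V,\fm,\KK)$ be an artinian local ring of residue characteristic $p$, equipped with an automorphism $F$ that lifts the Frobenius of $\KK$, and fix $m\geq0$ with $\fm^{m+1}=0$. Let $R$ be a smooth $V$-algebra and $f\in R$ a nonzerodivisor. We write $f_0$ for the image of $f$ in $R_0:=R/\fm R$, and we choose a lift $F\colon R\to R$ of the Frobenius of $R_0$ that is compatible with $F\colon V\to V$.
\end{setup}

\subsection{Differential operators and Frobenius descent}

Let $\cD_R$ be Grothendieck's ring of $V$-linear differential operators on $R$, and put $\cD^{(e)}_R:=\End_{F^e(R)}(R)$. By smoothness, $\cD_R/\fm\cD_R=\cD_{R_0}$. For an $R$-submodule $J\sq R[f^{-1}]$, let $F^{e*}J$ be the $R$-span of $F^e(J)$. We use the following facts.
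\begin{enumerate}[label={\rm(F\arabic*)}]
\item If two elements of a $V$-algebra are congruent modulo $\fm$, their $p^m$-th powers are equal \cite[Lemma~2.11]{BQG}.
\item We have $\cD_R=\bigcup_e\cD_R^{(e)}$ \cite[Proposition~2.18]{BQG}.
\item The map $J\mapsto F^{e*}J$ is an isomorphism from the lattice of $R$-submodules of $R[f^{-1}]$ onto the lattice of its $\cD_R^{(e)}$-submodules \cite[Corollary~2.24]{BQG}.
\end{enumerate}
By (F3), an element $g\in R[f^{-1}]$ lies in $F^{e*}J$ if and only if $F(g)$ lies in $F^{(e+1)*}J$. Taking the smallest such $J$ gives
\begin{equation}\label{eqn-descent}
F^*\big(\cD_R^{(e)}\cdot g\big)=\cD_R^{(e+1)}\cdot F(g).
\end{equation}

\subsection{Roots and strengths}

For $\beta\in\Z_p$, let $M_\beta:=R[f^{-1}]\bs{f^\beta}$ be the $\cD_R$-module of \cite[Section~3.4]{BQG}. It is free over $R[f^{-1}]$ on the symbol $\bs{f^\beta}$, and $P\in\cD_R^{(e)}$ acts by
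\begin{equation}\label{eqn-action}
P\cdot g\bs{f^\beta}=f^{-a}P(f^ag)\,\bs{f^\beta}\qquad\text{for any integer } a\equiv\beta\bmod p^{e+m}.
\end{equation}
For $k\in\Z$ we identify $M_{\beta+k}$ with $M_\beta$ by setting $\bs{f^{\beta+k}}=f^k\bs{f^\beta}$. The submodules
\[
L(\beta):=\cD_R\cdot\bs{f^\beta}
\]
then satisfy $L(\beta+1)\sq L(\beta)$ and $M_\beta=\bigcup_kL(\beta-k)$.

Roots and strengths are defined in \cite{BQG} through the stalks of a sheaf $N_f$ on $\Z_p$. By the proof of \cite[Theorem~3.17]{BQG}, these stalks are
\[
(N_f)_\beta=L(\beta)/L(\beta+1).
\]
Thus $\beta\in\BSR(f)$ means that $L(\beta)\neq L(\beta+1)$, and $\str(\beta,f)$ is the least $t\geq0$ with $\fm^tL(\beta)\sq L(\beta+1)$.

\subsection{The action of Frobenius}

If $u\in1+\fm R[f^{-1}]$, then $u^{p^m}=1$ by (F1). So $u^\beta$ is defined for $\beta\in\Z_p$, and by continuity it equals $\sum_{j=0}^m\binom\beta j(u-1)^j$. We can therefore define an $F$-semilinear map
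\[
\Phi\colon M_\beta\longrightarrow M_{p\beta},\qquad
\Phi\big(g\bs{f^\beta}\big):=F(g)\,\big(F(f)/f^p\big)^\beta\,\bs{f^{p\beta}}.
\]
It respects the identifications $M_{\beta+k}=M_\beta$. For an $R$-submodule $J\sq M_\beta$, we let $F^*J\sq M_{p\beta}$ be the $R$-span of $\Phi(J)$.

\begin{lemma}\label{lemma-Phi}
Let $\beta\in\Z_p$.
\begin{enumerate}
\item We have $F^*J\sq F^*J'$ if and only if $J\sq J'$. Moreover $F^*$ commutes with sums, and $F^*(\fm^kM_\beta)=\fm^kM_{p\beta}$ for all $k\geq0$.
\item For $v\in M_\beta$ we have $F^*(\cD_R\cdot v)=\cD_R\cdot\Phi(v)$.
\item Let $q=p^e$ and $h:=F^e(f)-f^q\in\fm R$. Then
\[
\Phi^e\big(\bs{f^\beta}\big)=\sum_{j=0}^m\binom\beta jh^j\bs{f^{q(\beta-j)}},\qquad
\bs{f^{q\beta}}=\sum_{j=0}^m\binom\beta j(-h)^j\,\Phi^e\big(\bs{f^{\beta-j}}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $e\geq0$ and an integer $a\equiv\beta\bmod p^{e+m}$. Identify both $M_\beta$ and $M_{p\beta}$ with $R[f^{-1}]$, through $\bs{f^\beta}\mapsto f^a$ and $\bs{f^{p\beta}}\mapsto f^{pa}$. These identifications are linear over $\cD_R^{(e)}$ and $\cD_R^{(e+1)}$, respectively, and they turn $\Phi$ into $F$. Part (i) now follows from (F3) and $F(\fm)=\fm$. Part (ii) follows from \eqref{eqn-descent} by taking the union over $e$.

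For (iii), induction on $e$ gives $\Phi^e(\bs{f^\beta})=(F^e(f)/f^q)^\beta\bs{f^{q\beta}}$. The two formulas are the binomial expansions of $(1+h/f^q)^\beta$ and of its inverse $(1-h/F^e(f))^\beta$.
\end{proof}

\begin{lemma}\label{lemma-stable}
Let $\beta\in\Z_{(p)}$. The descending chain $(L(\beta+k))_{k\geq0}$ is eventually constant. Its final value $L^\infty(\beta)$, which depends only on $\beta$ modulo $\Z$, satisfies $F^*L^\infty(\beta)=L^\infty(p\beta)$.
\end{lemma}

\begin{proof}
We claim that $M_\beta$ has finite length over $\cD_R$. Being flat over $V$, it has a finite filtration whose quotients are copies of $M_\beta/\fm M_\beta$. So for the claim we may assume that $V=\KK$, and also that $\beta<0$. Pick $e\geq1$ with $(p^e-1)\beta\in\Z$. Then $\Phi$ makes $\bigoplus_{i=0}^{e-1}M_{p^i\beta}$ an $F$-finite $F$-module in the sense of Lyubeznik, with root $\bigoplus_{i=0}^{e-1}R\bs{f^{p^i\beta}}$. The associated $\cD_R$-module structure is the given one, because $P\cdot g\Phi^j(v)=P(g)\Phi^j(v)$ for $P\in\cD_R^{(j)}$. Over a smooth algebra over a perfect field, $F$-finite $F$-modules have finite length as $\cD_R$-modules \cite[Theorem~3.2 and Corollary~5.8]{Lyu97}. This proves the claim, and hence the first assertion.

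Parts (ii) and (iii) of Lemma~\ref{lemma-Phi} give
\[
L\big(p(\gamma+m)\big)\sq F^*L(\gamma)\sq L\big(p(\gamma-m)\big)
\]
for all $\gamma\in\Z_p$. The second assertion follows by taking $\gamma=\beta+k$ with $k\gg0$.
\end{proof}

\section{Bernstein--Sato roots on smooth algebras}\label{scn-smooth}

\subsection{Finiteness, rationality, and an upper bound}

We first record what can be read off from the mod-$\fm$ reduction.

\begin{lemma}\label{lemma-generate}
Let $\beta\in\Z_p$, and suppose that none of $\beta-1,\beta-2,\dots$ lies in $\BSR(f_0)$. Then $L(\beta)=M_\beta$. In particular, this holds for every negative $\beta\in\Z_{(p)}$.
\end{lemma}

\begin{proof}
The image of $L(\beta-k)$ in $M_\beta/\fm M_\beta$ is $\cD_{R_0}\cdot\bs{f_0^{\beta-k}}$, which by hypothesis does not depend on $k\geq0$. Hence $L(\beta)+\fm M_\beta=M_\beta$, and we conclude because $\fm$ is nilpotent. The last assertion follows from Theorem~\ref{thm-bitoun}.
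\end{proof}

\begin{theorem}\label{thm-smooth}
In Setup~{\rm\ref{setup-V}}, we have
\[
\BSR(f_0)\sq\BSR(f)\sq\BSR(f_0)+\{0,1,\dots,m\},
\]
and $\str(\alpha+k,f)\leq m+1-k$ for $\alpha\in\BSR(f_0)$ and $0\leq k\leq m$. No nonnegative integer is a root of $f$. In particular, $\BSR(f)$ is a finite subset of $\Z_{(p)}\cap[-1,m)$ whose negative part is $\BSR(f_0)$.
\end{theorem}

\begin{proof}
An equality $L(\beta)=L(\beta+1)$ persists modulo $\fm$, so $\BSR(f_0)\sq\BSR(f)$. If $\beta\notin\BSR(f_0)+\Z_{\geq0}$, then $L(\beta+1)=M_\beta$ by Lemma~\ref{lemma-generate}, so $\beta$ is not a root of $f$.

For integers we argue as in \cite[Proposition~4.7]{BQG}. If $k\geq0$, then $L(k)=\cD_R\cdot f^k$ is an ideal of $R$. It maps onto $R_0$, since none of $0,\dots,k-1$ is a root of $f_0$. Hence $L(k)=R$ for all $k\geq0$, and no such $k$ is a root.

It remains to consider $\beta=\alpha+k$ with $\alpha\in\Z_{(p)}\cap(-1,0)$ and $k\geq1$. We claim that
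\begin{equation}\label{eqn-depth}
L(\beta)\sq L^\infty(\beta)+\fm^kM_\beta.
\end{equation}
Choose $q=p^e$ with $(q-1)\beta\in\Z$. For $j<k$ we have $\beta-j>0$, so we may take $q$ so large that $L(q(\beta-j))=L^\infty(q\beta)$ for all such $j$. In the first formula of Lemma~\ref{lemma-Phi}(iii), the terms with $j<k$ then lie in $L^\infty(q\beta)$, and the others lie in $\fm^kM_{q\beta}$. Therefore
\[
F^{e*}L(\beta)=\cD_R\cdot\Phi^e\big(\bs{f^\beta}\big)\sq L^\infty(q\beta)+\fm^kM_{q\beta}=F^{e*}\big(L^\infty(\beta)+\fm^kM_\beta\big),
\]
and \eqref{eqn-depth} follows from Lemma~\ref{lemma-Phi}(i).

If $k>m$, then \eqref{eqn-depth} gives $L(\beta)\sq L^\infty(\beta)\sq L(\beta+1)$, so $\beta$ is not a root. If $k\leq m$, it gives $\fm^{m+1-k}L(\beta)\sq L(\beta+1)$.
\end{proof}

\subsection{Sharpness}

The bounds are already attained in one variable, by a variant of \cite[Example~4.14]{BQG}.

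\begin{example}\label{ex-sharp}
Let $V=\Z/p^{m+1}$ and $R=V[x]$, with $F(x)=x^p$. Let $\alpha\in\Z_{(p)}\cap(-1,0)$ have denominator $r$, and put $f:=x^r+p$, so that $R[f^{-1}]=V[x^{\pm1}]$. By \eqref{eqn-action}, there is a $\cD_R$-linear isomorphism $M_\alpha\cong V[x^{\pm1}]$ with
\[
\bs{f^{\alpha+k}}\longmapsto x^{r(\alpha+k)}(1+px^{-r})^{\alpha+k}=\sum_{j=0}^m\binom{\alpha+k}jp^jx^{r(\alpha+k-j)}.
\]
Every $\cD_R$-submodule of $V[x^{\pm1}]$ is graded, because the projection onto the monomials with exponent in a given class modulo $p^e$ belongs to $\cD_R^{(e)}$. We have also seen that $\cD_R\cdot x^i$ equals $V[x]$ for $i\geq0$ and $V[x^{\pm1}]$ for $i<0$. So for $k\geq0$ we get
\begin{equation}\label{eqn-example}
L(\alpha+k)=V[x]+\sum_{j=k}^m\binom{\alpha+k}jp^j\,V[x^{\pm1}].
\end{equation}

Now fix $0\leq k\leq m$, and take $\alpha$ sufficiently close to $-k-1$ in the $p$-adic metric. In $V$ we then have $\binom{\alpha+k}k=(-1)^k$, and $\binom{\alpha+k+1}j=0$ for $1\leq j\leq m$. Hence $L(\alpha+k)=V[x]+p^kV[x^{\pm1}]$ and $L(\alpha+k+1)=V[x]$, which gives
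\[
\str(\alpha+k,f)=m+1-k.
\]
Such $\alpha$ are dense in the real interval $(-1,0)$. Therefore, for fixed $p$ and $m$, the roots of the polynomials $x^r+p$ are dense in $[-1,m]$.
\end{example}

\section{Negativity of roots and reduction from characteristic zero}\label{scn-neg}

\subsection{Choice of a model}\label{subscn-model}

Let $R_\C$ be a smooth $\C$-algebra which is a domain of dimension $n$, and let $f\in R_\C$ be a nonzero nonunit. Let $\ell$ be a common denominator of the roots of $b_f(s)$, and let $H$ be a bound for their absolute values. Fix a projective log resolution $\pi\colon Y\to\Spec R_\C$ of $f$ which is an isomorphism over $\{f\neq0\}$, and write
\[
Z:=\operatorname{div}(\pi^*f)=\sum_i\kappa_iE_i,\qquad E:=\sum_iE_i.
\]
For $j>0$, the modules $H^j(Y,\Omega^i_Y(\log E)(-E))$ are finitely generated and supported on $\{f=0\}$. We fix $c\geq1$ such that $f^c$ kills all of them.

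\begin{setup}\label{setup-A}
Choose a finitely generated subring $A\sq\C$ and models $R_A$, $f$, $Y_A$, $E_i$ over $A$ with the following properties.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item Both $R_A$ and $Y_A$ are smooth over $A$, and $R_A/(f)$ is flat over $A$. The map $\pi$ is projective and is an isomorphism over $\{f\neq0\}$. The divisor $E$ has relative simple normal crossings, and $\operatorname{div}(\pi^*f)=Z$.
\item The modules $H^j(Y_A,\Omega^i_{Y_A/A}(\log E)(-E))$ are flat over $A$, and are killed by $f^c$ when $j>0$. Moreover $H^0(Y_A,\Omega^n_{Y_A/A})=\Omega^n_{R_A/A}$.
\item There is an equation $b_f(s)f^s=P(s)f^{s+1}$ with $P(s)\in\cD_{R_A}[s]$.
\item For every homomorphism from $A$ to a finite field $\KK$, and every $\lambda$ with $b_f(-\lambda)=0$, the test ideal of the image $f_0\in R_\KK$ of $f$ satisfies
\[
\tau(f_0^\lambda)\,\Omega^n_{R_\KK}=H^0\big(Y_\KK,\Omega^n_{Y_\KK}(-\lfloor\lambda Z\rfloor)\big).
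\]
\item Every prime $p\leq\max\{2n,\ cn\max_i\kappa_i,\ \ell(2H+1)\}$ is invertible in $A$.
\end{enumerate}
Let $\KK$ be a finite field of characteristic $p$, let $W$ be its ring of Witt vectors, and let $A\to W$ be any ring homomorphism. We put $R:=R_A\otimes_AW$ and $R_m:=R/p^{m+1}R$, and we let $f_m\in R_m$ be the image of $f$.
\end{setup}

All these conditions hold once $A$ is large enough. For (A1) and (A2) this follows from spreading out and generic freeness. Condition (A4) is the theorem of Hara and Yoshida that, for a fixed exponent, the multiplier ideal reduces to the test ideal \cite[Theorem~6.8]{HY03} (see also \cite[Theorem~1.1 and Proposition~2.1]{Mus22}); note that only finitely many exponents are involved. If $f\in\Z[x_1,\dots,x_n]$, everything can be defined over $\Q$. We may then take $A=\Z[1/N]$ for some $N$, and $W=\Z_p$ for any $p\nmid N$. This is the situation of the introduction.

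The pair $(R_m,f_m)$ is as in Setup~\ref{setup-V}, with $V=W/p^{m+1}W$. Because of the flatness in (A2), those cohomology modules commute with every base change of $A$.

The modules $L(\beta)$ commute with localization on $R_m$. So, for a finite affine open cover of $\Spec R$, the set of roots is the union of the local sets of roots, and each strength is the maximum of the local strengths. In the proofs below we therefore assume that $R$ has \'etale coordinates $x_1,\dots,x_n$ over $W$, while $b_f(s)$ continues to denote the global polynomial. We let $F$ be the lift of Frobenius on the $p$-adic completion of $R$ with $F(x_i)=x_i^p$, and we write $dx:=dx_1\wedge\dots\wedge dx_n$.

\subsection{The divided Frobenius of the Cauchy kernel}

Let $\Lambda$ be a second copy of $R$, whose coordinates we call $z_1,\dots,z_n$, and put
\[
R':=(R\otimes_W\Lambda)\Big[\prod_i(x_i-z_i)^{-1}\Big],\qquad R'_m:=R'/p^{m+1}R'.
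\]
We view $f$ in $R'$ through the first factor. In this subsection all differential forms are relative to $\Lambda$. Note that $x_i^p-z_i^p$ is a unit of $R'_m$, being congruent to $(x_i-z_i)^p$ modulo $p$.

\begin{lemma}\label{lemma-cauchy}
For all integers $m,b\geq0$, there exist $g\in R'_m$ and an $(n-1)$-form $\xi$ on $R'_m[f^{-1}]$ such that
\begin{equation}\label{eqn-cauchy}
F(f)^b\prod_{i=1}^n\frac{x_i^{p-1}}{x_i^p-z_i^p}\,dx=f^{pb}g\,dx+d\xi.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y':=Y_A\times_{\Spec R_A}\Spec R'$, which is smooth over $\Lambda$ of relative dimension $n$. We keep the names $E$ and $Z$ for the pullbacks of these divisors. Since $\Omega^n(\log E)(-E)=\Omega^n$, the form
\[
\eta:=\pi^*\Big(\frac{f^b\,dx}{\prod_i(x_i-z_i)}\Big)
\]
is a section of $\Omega^n_{Y'}(\log E)(-E-bZ)$. The left-hand side of \eqref{eqn-cauchy} is $p^{-n}$ times a Frobenius pullback of $\eta$. We will extend it to a \v Cech--de Rham cocycle on $Y'$ that vanishes to high order along $E$, and then replace that cocycle by a global form.

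Cover $Y'$ by finitely many affine opens $U_0,U_1,\dots$, where $U_\sigma$ has \'etale coordinates $y^\sigma_1,\dots,y^\sigma_n$ over $\Lambda$ and every $E_i$ that meets $U_\sigma$ is cut out there by one of them. We take $U_0=\Spec R'[f^{-1}]$, with $y^0_i=x_i$.

\smallskip
\emph{Step 1: families of lifts of Frobenius.}
For $I=(\sigma_0<\dots<\sigma_j)$, let $U_I:=\bigcap_{\sigma\in I}U_\sigma$, and let $S_I$ be the $p$-adic completion of $\cO(U_I)$. Writing $|\nu|:=\max_l\nu_l$ for $\nu\in\Z_{\geq0}^j$, consider the ring
\[
T_I:=\Big\{\sum_\nu s_\nu t^\nu\ \Big|\ s_\nu\in p^{|\nu|}S_I\Big\}\sq S_I\langle t_1,\dots,t_j\rangle,
\]
and its ideal $T_I^+$ of series all of whose coefficients are divisible by $p$. We have $T_I/T_I^+=S_I/pS_I$. Moreover, $T_I$ is the inverse limit of its images in the rings $(S_I/p^rS_I)[t]$, and $T_I^+$ becomes nilpotent in each of them.

By a \emph{lift} we mean a ring homomorphism $\varphi\colon\cO(U_I)\to T_I$ that restricts to $F$ on $\Lambda$ and is the $p$-th power map modulo $T_I^+$. For any $\sigma\in I$, \'etaleness shows that a lift is uniquely determined by the elements $\varphi(y_i^\sigma)\in(y_i^\sigma)^p+T_I^+$, and that these can be prescribed arbitrarily. In particular, lifts restrict to smaller affine opens. We call $\varphi$ \emph{logarithmic} if $\varphi(y)\in y^p(1+T_I^+)$ for each coordinate $y=y_i^\sigma$ that cuts out a component of $E$. This does not depend on $\sigma\in I$, since the condition is multiplicative in $y$ and holds for all units.

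We define logarithmic lifts $\varphi_I$ by induction on $j$. Write $y_i:=y_i^{\sigma_0}$. For $j=0$, put $\varphi_I(y_i):=y_i^p$. For $j\geq1$, put
\[
\varphi_I(y_i):=(1-t_1)\,y_i^p+t_1\,\varphi_{(\sigma_1,\dots,\sigma_j)}(y_i),
\]
where the last lift is restricted to $U_I$ and written in the variables $t_2,\dots,t_j$. This defines a logarithmic lift, because $t_1w\in T_I^+$ whenever $w\in T_I^+$ does not involve $t_1$. By uniqueness and induction on $l$, for $1\leq l\leq j$ we have
\begin{equation}\label{eqn-faces}
\varphi_I|_{t_l=1}=\varphi_{I\setminus\sigma_{l-1}},\qquad\varphi_I|_{t_l=0}=\varphi_{(\sigma_0,\dots,\sigma_{l-1})}.
\end{equation}

\smallskip
\emph{Step 2: the cocycle.}
The pullback $\varphi_I^*\eta$ lies in the $p$-adically completed logarithmic de Rham complex of $S_I\langle t\rangle$ over $\Lambda$. It is closed, because $\eta$ is. Every element of this complex has an expansion $\sum_{\nu,J}t^\nu\dlog t_J\wedge\theta_{\nu,J}$, where $J\sq\{1,\dots,j\}$, $\nu_l\geq1$ for $l\in J$, and the $\theta_{\nu,J}$ are logarithmic forms on $S_I$. The elements for which $p^{|\nu|}$ divides every $\theta_{\nu,J}$ form a subalgebra $\mathcal T$, which contains $T_I$ and is stable under $d$.

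Write $\eta=y^\gamma h\,\omega_1\wedge\dots\wedge\omega_n$ on $U_I$. Here $y^\gamma$ is the monomial equation of $E+bZ$, the function $h$ is regular, and $\omega_i$ is $\dlog y_i$ if $y_i$ cuts out a component of $E$ and is $dy_i$ otherwise. Accordingly, $\varphi_I^*\omega_i$ has the form
\[
p\dlog y_i+(1+w)^{-1}dw\qquad\text{or}\qquad py_i^{p-1}dy_i+dw,\qquad\text{with } w\in T_I^+.
\]
In both cases it belongs to $\mathcal T$ and all its coefficients are divisible by $p$. Also $\varphi_I(y^\gamma h)\in y^{p\gamma}T_I$. It follows that the coefficient $\theta_\nu$ of $t^\nu\dlog t_1\wedge\dots\wedge\dlog t_j$ in $\varphi_I^*\eta$ is a logarithmic $(n-j)$-form divisible by $y^{p\gamma}p^{\max\{n,|\nu|\}}$. Define
\[
\eta_I:=p^{-n}\int_{[0,1]^j}\varphi_I^*\eta=p^{-n}\sum_\nu\frac{\theta_\nu}{\nu_1\cdots\nu_j}.
\]
This means $p^{-n}\varphi_I^*\eta$ for $j=0$, and it is zero for $j>n$. Suppose that $1\leq j\leq n$ and $p^r\leq|\nu|<p^{r+1}$. Then $\nu_1\cdots\nu_j$ has valuation at most $nr$, while $\max\{n,p^r\}\geq n+nr$ because $p\geq2n$. Since also $p^r-nr\to\infty$, the series converges, and $\eta_I$ is a section of the $p$-adic completion of $\Omega^{n-j}(\log E)(-pE-pbZ)$ over $U_I$.

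Apply Stokes' formula on the cube, term by term, to the closed form $\varphi_I^*\eta$. By \eqref{eqn-faces}, the faces $t_l=0$ with $l<j$ contribute nothing, as on them the lift does not involve $t_j$. The remaining faces give
\[
\sum_{l=0}^j(-1)^l\eta_{I\setminus\sigma_l}+(-1)^jd\eta_I=0\qquad(j\geq1).
\]
So $(\eta_I)_I$ is a \v Cech--de Rham cocycle of total degree $n$. Modulo $p^{m+1}$, its component $\eta_{(0)}$ on $U_0$ is the left-hand side of \eqref{eqn-cauchy}.

\smallskip
\emph{Step 3: passing to a global form.}
We now work modulo $p^{m+1}$. Let $K^\bullet:=\Omega^\bullet(\log E)(-E)$ on $Y'\otimes_WW/p^{m+1}W$. Each $f^rK^\bullet$ is a subcomplex, since $df/f$ is a logarithmic form. By (A5) we have $(p-1)E\geq cnZ$, so our cocycle takes values in $f^{pb+cn}K^\bullet$. The function $f$ is a nonzerodivisor on $K^i$, and $R'_m$ is flat over $R_m$. Hence (A2) shows that
\begin{equation}\label{eqn-zero-map}
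H^j(f^{r+c}K^i)\longrightarrow H^j(f^rK^i)\quad\text{is zero for } j>0,
\end{equation}
and that $H^0(f^{pb}K^n)=f^{pb}R'_m\,dx$.

Let $1\leq j\leq n$, and suppose that a cocycle of total degree $n$ takes values in $f^{pb+cj}K^\bullet$ and has no components of \v Cech degree greater than $j$. Its component of \v Cech degree $j$ is then a \v Cech cocycle. By \eqref{eqn-zero-map}, it is the \v Cech coboundary of a cochain with values in $f^{pb+c(j-1)}K^{n-j}$. Subtracting the total differential of that cochain gives a cocycle that satisfies the same hypothesis with $j-1$ in place of $j$.

We apply this to $(\eta_I)_I$ for $j=n,\dots,1$. The result is a global section of $f^{pb}K^n$, that is, a form $f^{pb}g\,dx$ with $g\in R'_m$. The component on $U_0$ changes only in the last step, and it changes by an exact form. This proves \eqref{eqn-cauchy}.
\end{proof}

\subsection{A functional equation for Frobenius}

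Taking the residue of \eqref{eqn-cauchy} along the diagonal turns $g$ into a differential operator.

\begin{proposition}\label{prop-key}
For all integers $m,b\geq0$, there exists $P\in\cD_{R_m}$ such that
\[
P\big(f_m^{pa}\big)=F(f_m)^a\qquad\text{for all integers } a\geq b\text{ with } a\equiv b\bmod p^m.
\]
Consequently, the modules attached to $f_m$ satisfy $F^*L(\beta)\sq L(p\beta)$ for every $\beta\in\Z_p$.
\end{proposition}

\begin{proof}
Write $f$ for $f_m$, put $\epsilon_i:=x_i-z_i$, and identify $\Lambda/p^{m+1}\Lambda$ with $R_m$. Let $\partial^{[\nu]}$ be the divided power derivatives with respect to $x_1,\dots,x_n$. Taylor expansion in the first factor, $h\mapsto\sum_\nu\partial^{[\nu]}(h)\epsilon^\nu$, gives a $\Lambda$-algebra homomorphism
\[
R'_m[f^{-1}]\longrightarrow R_m[f^{-1}][[\epsilon_1,\dots,\epsilon_n]]\big[(\epsilon_1\cdots\epsilon_n)^{-1}\big]
\]
which takes $\partial/\partial x_i$ to $\partial/\partial\epsilon_i$. Let $\Res(u\,dx)\in R_m[f^{-1}]$ be the coefficient of $(\epsilon_1\cdots\epsilon_n)^{-1}$ in the image of $u$. Then $\Res$ vanishes on exact forms. If $g$ is as in Lemma~\ref{lemma-cauchy}, its expansion has coefficients in $R_m$ and poles of finite order. So
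\[
P(h):=\Res(hg\,dx)\qquad(h\in R_m)
\]
defines a finite $R_m$-linear combination $P$ of the $\partial^{[\nu]}$.

We claim that for $h\in R_m$ we have
\begin{equation}\label{eqn-res}
\Res\Big(F(h)\prod_i\frac{x_i^{p-1}}{x_i^p-z_i^p}\,dx\Big)=F(h).
\end{equation}
First, the Taylor expansion of $F(h)$ is congruent to its constant term modulo the ideal $(x_i^p-z_i^p)_i$ of $R_m[[\epsilon]]$. Indeed, as functions of $h$, these are two ring homomorphisms into the quotient which agree on $W[x_1,\dots,x_n]$ and agree modulo the nilpotent ideal $(\epsilon_1,\dots,\epsilon_n)$, so they are equal by \'etaleness. A multiple of $x_i^p-z_i^p$ cancels the pole in $\epsilon_i$ and so contributes no residue. This reduces the claim to $h=1$. As $p$ is nilpotent, $(x_i^p-z_i^p)^{-1}$ is a Laurent polynomial in $\epsilon_i$ with highest term $\epsilon_i^{-p}$. Its product with $(z_i+\epsilon_i)^{p-1}$ has highest term $\epsilon_i^{-1}$, and \eqref{eqn-res} follows.

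If $a\geq b$ and $p^m$ divides $a-b$, then $F(f)^{a-b}=f^{p(a-b)}$ by (F1), and this function is killed by $d$. Multiplying by it shows that \eqref{eqn-cauchy} holds with $a$ in place of $b$, for the same $g$. Applying $\Res$ gives $F(f)^a=P(f^{pa})$.

Finally, given $\beta\in\Z_p$, choose $b\equiv\beta\bmod p^m$, and then choose an integer $a\geq b$ sufficiently close to $\beta$ in $\Z_p$. By \eqref{eqn-action},
\[
P\cdot\bs{f^{p\beta}}=f^{-pa}P(f^{pa})\,\bs{f^{p\beta}}=\big(F(f)/f^p\big)^a\bs{f^{p\beta}}=\Phi\big(\bs{f^\beta}\big).
\]
The last assertion now follows from Lemma~\ref{lemma-Phi}(ii).
\end{proof}

\begin{theorem}\label{thm-neg}
In Setup~{\rm\ref{setup-A}}, we have $\BSR(f_m)=\BSR(f_0)$ for every $m\geq0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-smooth}, it suffices to show that a positive $\beta\in\Z_{(p)}$ is not a root of $f_m$. Since $\beta>0$, we can choose $q=p^e$ with $(q-1)\beta\in\Z$ and $L(q\beta)=L^\infty(q\beta)$. Proposition~\ref{prop-key} and Lemma~\ref{lemma-stable} give
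\[
F^{e*}L(\beta)\sq L(q\beta)=L^\infty(q\beta)=F^{e*}L^\infty(\beta).
\]
By Lemma~\ref{lemma-Phi}(i), we conclude that $L(\beta)\sq L^\infty(\beta)\sq L(\beta+1)$.
\end{proof}

\section{Strength and the Bernstein--Sato polynomial}

We remain in Setup~\ref{setup-A}, and we let $\mu$ be the largest multiplicity of a root of $b_f(s)$. By a theorem of Saito, $\mu\leq n$ \cite[Theorem~0.4]{Sai94}.

\subsection{Roots that come from characteristic zero}

We show that a root of less than maximal strength forces certain expansion coefficients to vanish modulo $p$. These are the coefficients that compute the Cartier operator.

\begin{proposition}\label{prop-strong}
If $\alpha\in\BSR(f_0)$ and $b_f(\alpha)=0$, then $\str(\alpha,f_m)=m+1$ for every $m\geq0$.
\end{proposition}

\begin{proof}
Put $\lambda:=-\alpha\in(0,1]$. For a contradiction, suppose that $p^m\bs{f_m^\alpha}=P\cdot\bs{f_m^{\alpha+1}}$ for some $P\in\cD_{R_m}$. Lift $P$ to a finite sum $\sum_\nu P_\nu\partial^{[\nu]}$ with $P_\nu\in R$, and choose $r$ such that $p^r/\nu!\in\Z_{(p)}$ for all $\nu$ that occur. Let $q=p^e$ be such that $a:=\lambda(q-1)$ is an integer. Then $a\equiv\alpha\bmod q$. So, taking $e$ large, we may assume that $e\geq r+m+1$ and, by \eqref{eqn-action}, that $p^mf^a\equiv P(f^{a+1})$ modulo $p^{m+1}R$.

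Let $g\in R$. Multiplying by $g\,dx$ and integrating by parts gives
\begin{equation}\label{eqn-parts}
p^mgf^a\,dx=g'f^{a+1}dx+p^{m+1}g''dx+p^{-r}d\xi,
\end{equation}
where $g',g''\in R$ and $\xi\in\Omega^{n-1}_{R/W}$.

Take a closed point of $Y_\KK$ that lies on $E_i$. The completed local ring of $Y_W$ at this point is $W'[[y_1,\dots,y_n]]$, where $W'$ is unramified over $W$ and $y_1$ is an equation of $E_i$. Expand the pullback of an $n$-form $\omega$ as
\[
\pi^*\omega=\sum_{\nu\in\Z_{\geq1}^n}c_\nu(\omega)\,y^\nu\dlog y_1\wedge\dots\wedge\dlog y_n.
\]
Consider $\nu$ with $\nu_1\leq\lambda\kappa_i$. Since $a+1\geq\lambda q$, we have $q\nu_1\leq\kappa_i(a+1)$, and so $c_{q\nu}(g'f^{a+1}dx)=0$. Moreover $c_{q\nu}(d\xi)$ is divisible by $q$, because $y_l\,\partial/\partial y_l$ multiplies $y^{q\nu}$ by $q\nu_l$. Thus \eqref{eqn-parts} yields
\begin{equation}\label{eqn-coeff}
c_{q\nu}(gf^a\,dx)\equiv0\bmod p\qquad\text{whenever }\nu_1\leq\lambda\kappa_i.
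\end{equation}

Let $\mathcal C$ be the Cartier operator on top-degree forms in characteristic $p$. It commutes with the birational pullback $\pi^*$, and $c_\nu(\mathcal C^e\omega)=c_{q\nu}(\omega)^{1/q}$. So \eqref{eqn-coeff} says that $\pi^*\mathcal C^e(g_0f_0^a\,dx)$ is divisible by $y_1^{\lfloor\lambda\kappa_i\rfloor}$ as a section of $\Omega^n_{Y_\KK}$, where $g_0\in R_0$ is the image of $g$. This holds for every $g$, every $i$, and every closed point of $E_i$ in $Y_\KK$. Therefore
\[
\tau\big(f_0^{a/q}\big)\,dx=\mathcal C^e\big(f_0^aR_0\,dx\big)\sq H^0\big(Y_\KK,\Omega^n_{Y_\KK}(-\lfloor\lambda Z\rfloor)\big)=\tau\big(f_0^\lambda\big)\,dx,
\]
where the first equality is \cite[Lemma~2.1]{BMS09} and the last is (A4). Since $a/q<\lambda$, this shows that $\lambda$ is not an $F$-jumping number of $f_0$, which contradicts Theorem~\ref{thm-bitoun}.
\end{proof}

\subsection{The remaining roots}

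Let $\beta\in\Z_{(p)}$. Specializing (A3) at an integer $p$-adically close to $\beta$ shows that $b_f(\beta)$ kills $L(\beta)/L(\beta+1)$. This gives the inequality of \cite[Corollary~4.22]{BQG},
\begin{equation}\label{eqn-valuation}
\str(\beta,f_m)\leq v_p\big(b_f(\beta)\big),
\end{equation}
whose mod-$p$ form goes back to \cite{MTW05}. By itself it does not give the bound we want, because a root of $f_0$ could be $p$-adically very close to a root of $b_f(s)$. We will apply it at a well-chosen point of a Frobenius orbit.

\begin{proposition}\label{prop-weak}
If $\alpha\in\BSR(f_0)$ and $b_f(\alpha)\neq0$, then $\str(\alpha,f_m)\leq\mu$ for every $m\geq0$.
\end{proposition}

\begin{proof}
For $i\geq0$, let $\alpha_i\in[-1,0)$ be congruent to $p^i\alpha$ modulo $\Z$. Then $\alpha_0=\alpha$, and $\alpha_{i+1}=p\alpha_i+a_i$ with integers $0\leq a_i<p$. By Lemma~\ref{lemma-generate} and Theorem~\ref{thm-neg}, we have
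\[
(N_{f_m})_{\alpha_i}=M_{\alpha_i}/L^\infty(\alpha_i).
\]
By Lemmas~\ref{lemma-Phi}(i) and~\ref{lemma-stable}, the condition $p^tM_{\alpha_i}\sq L^\infty(\alpha_i)$ does not depend on $i$. So all the $\alpha_i$ have the same strength, and it is positive.

By \eqref{eqn-valuation}, each $\alpha_i$ is congruent modulo $p$ to a root $\rho_i$ of $b_f(s)$. This root is unique, because distinct roots are distinct modulo $p$ by (A5). If $v_p(\alpha_i-\rho_i)=1$ for some $i$, then $v_p(b_f(\alpha_i))$ is the multiplicity of $\rho_i$, and \eqref{eqn-valuation} gives the result.

Suppose instead that $\alpha_i\equiv\rho_i\bmod p^2$ for all $i$. Then $\ell(\rho_{i+1}-p\rho_i-a_i)$ is an integer divisible by $p^2$. Its absolute value is at most $\ell(2H+1)p<p^2$, so it is zero. It follows that $\alpha_i-\rho_i=p^i(\alpha-\rho_0)$ for all $i$. The left-hand side is a bounded sequence of real numbers, so $\alpha=\rho_0$. This contradicts $b_f(\alpha)\neq0$.
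\end{proof}

\begin{theorem}\label{thm-strength}
In Setup~{\rm\ref{setup-A}}, for each $\alpha\in\BSR(f_0)$ there exists $t_\alpha\in\{1,\dots,\mu\}\cup\{\infty\}$ such that
\[
\str(\alpha,f_m)=\min\{t_\alpha,m+1\}\qquad\text{for every } m\geq0.
\]
We have $t_\alpha=\infty$ if and only if $b_f(\alpha)=0$.
\end{theorem}

\begin{proof}
Put $Q_m:=(N_{f_m})_\alpha$. By Lemma~\ref{lemma-generate} we have $Q_m=M_\alpha/L(\alpha+1)$, and hence $Q_m=Q_{m'}/p^{m+1}Q_{m'}$ for $m'\geq m$. If $t\leq m$ and $p^tQ_m=0$, then $p^tQ_{m'}\sq p^{t+1}Q_{m'}$, and so $p^tQ_{m'}=0$. This shows that
\[
\str(\alpha,f_m)=\min\{\str(\alpha,f_{m'}),m+1\}.
\]
Now take $t_\alpha:=\sup_m\str(\alpha,f_m)$, and apply Propositions~\ref{prop-strong} and~\ref{prop-weak}.
\end{proof}

Since $\mu\leq n$, a single level suffices to tell the two cases apart.

\begin{corollary}
In Setup~{\rm\ref{setup-A}}, the following are equivalent for $\alpha\in\Z_p$:
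\begin{enumerate}[label={\rm(\alph*)}]
\item The sequence $(\str(\alpha,f_m))_{m\geq0}$ is unbounded.
\item We have $\str(\alpha,f_n)=n+1$.
\item We have $\alpha\in\BSR(f_0)$ and $b_f(\alpha)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\alpha\notin\BSR(f_0)$, all its strengths are zero by Theorem~\ref{thm-neg}. Otherwise apply Theorem~\ref{thm-strength}.
\end{proof}

\subsection{Examples}

We end by showing that the bound $\mu$ cannot be lowered, and that some primes must be excluded.

\begin{example}\label{ex-MTW}
Let $g:=x^5+x^3y^2+y^4$. The curve $g=0$ is singular only at the origin, with Milnor number $12$, so $b_g(s)/(s+1)$ has degree at most $12$. The polynomial $b_g(s)$ has $13$ distinct roots, the largest being $-9/20$; see \cite{Yan78}, or the list in \cite[Section~3]{Mus22}. Hence its roots are simple. For $p\equiv19\bmod20$, the $F$-pure threshold of $g_0$ is $(9p-11)/(20(p-1))$ by \cite[Example~4.5]{MTW05}. Thus
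\[
\alpha:=-\frac{9p-11}{20(p-1)}>-\frac9{20}
\]
lies in $\BSR(g_0)$ and is not a root of $b_g(s)$.

Fix $r\geq1$, let $f:=\prod_{i=1}^rg(x_i,y_i)$, and let $p\equiv19\bmod20$ be large. Since $b_f(s)$ divides $b_g(s)^r$, we have $b_f(\alpha)\neq0$ and $\mu\leq r$. Let $V:=\Z/p^{m+1}$, and let $L\sq M$ be the modules $L(\alpha+1)\sq M_\alpha$ of $g_m$. The corresponding modules of $f_m$ are $M^{\otimes r}$ and the image of $L^{\otimes r}$ in it, with tensor products over $V$. The module $M$ is free over $V$, and $L+pM\neq M$ because $\alpha\in\BSR(g_0)$. So there is a $V$-linear surjection $\chi\colon M\to V$ with $\chi(L)\sq pV$. Then $\chi^{\otimes r}$ induces a surjection $(N_{f_m})_\alpha\to V/p^rV$. As $m$ is arbitrary, $\alpha\in\BSR(f_0)$ and $t_\alpha\geq r$. Theorem~\ref{thm-strength} now gives $t_\alpha=\mu=r$.
\end{example}

\begin{example}\label{ex-bad}
Let $p$ be odd, and let $f:=(x^2+p)(1+px)^2\in\Z[x]$, so that $b_f(s)=(s+1)(s+1/2)$. Modulo $p^{m+1}$ the second factor is a unit, and by \eqref{eqn-action} a unit factor affects neither roots nor strengths. We can therefore use \eqref{eqn-example} with $\alpha=-1/2$. It gives $L(1/2)=V[x]+pV[x^{\pm1}]$ and $L(3/2)\sq V[x]+p^2V[x^{\pm1}]$. So, at the prime $p$, the number $1/2$ is a root of $f_m$ for every $m\geq1$. Moreover $\str(-1/2,f_m)=1$ for every $m$, although $b_f(-1/2)=0$.
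\end{example}

\end{document}
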